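\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\Qbar{\overline{\Q}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\I{\mathcal I}
\def\Of{\mathcal O}
\def\Proof{\noindent{\bf Proof.} }
\def\Rem{\noindent{\bf Remark.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Holomorphic $2$-Forms on Semistable Varieties over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N=6$, $7$ or $10$. Assuming the Generalized Riemann Hypothesis, we show that a semistable smooth projective variety over $\Q$ with good reduction outside $N$ has no non-zero holomorphic $1$-forms or $2$-forms. This extends Calegari's theorem on abelian varieties from the first cohomology group to the second. As a consequence, for squarefree $N\neq 13$, there is a semistable variety with good reduction outside $N$ and a non-zero holomorphic $2$-form if and only if $X_0(N)$ has positive genus.
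\end{abstract}

\section{Introduction.}

Fontaine \cite{Fo85} and, independently, Abrashkin showed that every non-zero abelian variety over $\Q$ has a prime of bad reduction. The modular Jacobians $J_0(N)$ indicate how far this can be pushed if semistable reduction is allowed at the primes dividing a squarefree integer $N$. They vanish exactly for
$$N\in\{1,2,3,5,6,7,10,13\}.$$
For the primes in this list, the non-existence of semistable abelian varieties was proved by Brumer--Kramer \cite{BK} ($N\le7$) and Schoof \cite{Sch}. See \cite{CG} for later work on abelian varieties. The two composite values are the subject of \cite{Cal}.

\begin{theorem}[Calegari]\label{thm:cal}
Assume the GRH, and let $N=6$ or $10$. A semistable abelian variety over $\Q$ with good reduction outside $N$ is zero.
\end{theorem}

These results concern $H^1$. Less is known in higher degree. Fontaine \cite{Fo93} and Abrashkin \cite{Ab90} proved that a smooth projective variety over $\Q$ with good reduction everywhere has $h^{i,j}=0$ for $i\ne j$ and $i+j\le3$. Abrashkin \cite{Ab13} later showed that $h^{2,0}$ still vanishes if semistable reduction is allowed at the single prime $3$. We prove the following.

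\begin{theorem}\label{thm:main}
Assume the GRH, and let $N\le 10$ be squarefree. Let $X/\Q$ be a smooth projective geometrically connected variety with semistable reduction at the primes dividing $N$ and good reduction elsewhere. Then
$$H^0(X,\Omega^1_X)=H^0(X,\Omega^2_X)=0,$$
and $H^2(X(\mathbb C),\Q)$ is spanned by classes of divisors defined over $\Q$.
\end{theorem}

\begin{cor}\label{cor:main}
Assume the GRH, and let $N\ne13$ be squarefree. There is a semistable smooth projective variety over $\Q$ with good reduction outside $N$ and a non-zero holomorphic $2$-form if and only if $X_0(N)$ has positive genus.
\end{cor}

Both follow from a statement about Galois representations. Let $\C_N$ be the category of continuous finite-dimensional $\Q_3$-representations $V$ of $\Gal(\Qbar/\Q)$ such that:
\begin{enumerate}
\item $V$ is unramified outside $3N$.
\item If $p\mid N$ and $p\neq3$, then $(\sigma-1)^3V=0$ for every $\sigma$ in an inertia group at $p$.
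\item At $3$, $V$ is semistable with Hodge--Tate weights in $\{0,1,2\}$. It is crystalline if $3\nmid N$.
\end{enumerate}

\begin{theorem}\label{thm:gal}
Assume the GRH, and let $N=6$, $7$ or $10$. The only irreducible objects of $\C_N$ are $\Q_3$, $\Q_3(1)$ and $\Q_3(2)$.
\end{theorem}

Applied to a Tate module, this gives Theorem~\ref{thm:cal}. The range of weights cannot be enlarged, since there are newforms of weight $4$ on $\Gamma_0(5)$, $\Gamma_0(6)$ and $\Gamma_0(7)$. We have not been able to remove the GRH from these theorems, nor to decide the case $N=13$ of Corollary~\ref{cor:main}.

As in all of the papers above, the proof has two parts. One first controls the representation modulo $\ell$ by discriminant bounds, and then passes to characteristic zero. For $N=6$ and $7$ both parts are short. For $N=10$ each presents a difficulty.

In \cite{Cal} the fields which arise for $N=10$ have degree less than $280$. For $H^2$ the bound on the root discriminant is $9\cdot10^{2/3}=41.77\ldots$, close to the limit $44.76\ldots$ of Odlyzko's method, and we only know that the degree is less than $5.2\cdot10^7$. We therefore study a minimal counterexample. The structure of its Sylow $3$-subgroup sharpens the discriminant bound, an idea which goes back to Tate \cite{Tate}. We use the list of simple groups of order less than $330000$, but no machine computation.

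In the second part, Brumer and Kramer exploit a prime whose decomposition group is the whole Galois group. This device works for $N=6$ and $7$ but, as in \cite{Cal}, it is not available for $N=10$. We show instead that a large normal subgroup of the Galois group is generated by three involutions, which behave like the reflections in the sides of an ideal triangle with vertices $2$, $3$ and $5$. (For analogies of this kind, see Wingberg \cite{Wing}.) This leaves a one-parameter family of three-dimensional representations, familiar from the theory of linear reflection groups \cite{Vin}. We exclude it using the class group of $\Q(\sqrt[3]{20})$, whose relevance to $N=10$ was discovered in \cite{Cal}.

\subsection{Notation.}

The GRH is the Riemann hypothesis for all Dedekind zeta functions. A variety has semistable reduction at $p$ if it has a regular proper flat model over $\Z_p$ whose special fibre is a reduced divisor with normal crossings.

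We put $k=\Q(\zeta_3)$. The $3$-adic cyclotomic character is $\chi$, and it has Hodge--Tate weight $1$. Decomposition and inertia groups at $p$ are written $\D_p$ and $\I_p$. At the prime $3$ we write $I$ for the inertia group, $P$ for the wild inertia group, and $I^u$ for the ramification groups in the upper numbering of \cite{Serre}. Thus $I^u=I$ for $-1<u\le0$. The fields
$$k(\sqrt[3]m)\ \ (m=2,5,7),\qquad \Q(\zeta_9),\qquad k(\sqrt[3]3)$$
each have one positive jump, equal to $\frac12$, $1$ and $\frac32$ respectively. Note also that $10$ is a cube in $\Q_3$. Names and standard properties of simple groups are taken from \cite{Atlas}.

\section{Local Considerations.}

\subsection{Preliminaries.}

In this subsection $V$ is a semistable $\Q_3$-representation of $\Gal(\Qbar_3/\Q_3)$ with Hodge--Tate weights in $\{0,1,2\}$, and $T$ is a stable lattice in $V$.

\begin{theorem}\label{thm:ram}
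The group $I^u$ acts trivially on $T/3T$ for $u>\frac53$. If $V$ is crystalline, it acts trivially for $u>1$.
\end{theorem}

The first statement is the case $p=3$, $e=n=1$, $r=2$ of Caruso--Liu \cite[Theorem 1.1]{CL}, whose numbering is shifted by $1$; see also \cite{Ab13}. The second is the bound of Fontaine and Abrashkin. The weight $p-1$ lies outside the range of \cite{Ab15}, so we include a proof, in the spirit of \cite{Ab15} and \cite{Cou}.

\medskip
\Proof Let $V$ be crystalline. By \cite{Ber}, the dual of $T$ has a Wach module. This is a free $\Z_3[[\pi]]$-lattice in its $(\varphi,\Gamma)$-module, stable under $\varphi$ and $\Gamma=\Z_3^*$. The group $\Gamma$ acts trivially modulo $\pi$, and $(\varphi(\pi)/\pi)^2$ kills the cokernel of the linearization of $\varphi$. Choose a basis $e$ fixed by $-1\in\Gamma$, and reduce modulo $3$.

Put $t=\pi^2/(1+\pi)$. Then $E=\F_3((t))$ is the field of norms of the cyclotomic $\Z_3$-extension $\Q_{3,\infty}$ of $\Q_3$. Normalize $v(t)=1$. The element $\gamma=4\in\Gamma$ satisfies $\gamma(t)=t-t^2+\cdots$. Write $\varphi(e)=Ae$ and $\gamma(e)=Ce$. The matrices $A$, $t^2A^{-1}$ and $C$ have entries in $\F_3[[t]]$, and $C\equiv1\bmod t$. As a representation of the Galois group of $E$, the module $T/3T$ is the set of solutions of $\varphi(X)=AX$, where $\varphi$ cubes each entry.

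If $v(t'-t)\geq2$, then Taylor's formula gives
$$A(t)^{-1}A(t')\equiv 1+(t'-t)A^{-1}\frac{dA}{dt}\pmod{t^2}.$$
Since $\varphi$ and $\gamma$ commute, $A^{-1}\gamma(A)=A^{-1}\varphi(C)AC^{-1}\equiv1\bmod t$. Taking $t'=\gamma(t)$, we see that $tA^{-1}\,dA/dt$ is integral. So if $v(t'-t)>2$, then $A(t')=A(t)(1+Z)$ with $v(Z)>1$. In that case the equation
$$U=A(t)^{-1}\varphi(U)A(t')$$
can be solved by iteration with $v(U-1)>1$. Multiplication by $U$ takes solutions of $\varphi(X)=A(t')X$ to solutions of $\varphi(X)=A(t)X$.

Let $L/E$ be generated by the solutions of the latter equation. Let $E'/E$ be finite, let $m>2$, and suppose there is an $\Of_E$-algebra map $\Of_L\to\Of_{E'}/\{v\geq m\}$. As $\Of_L$ is a power series ring, this lifts to an injective ring map $\Of_L\to\Of_{E'}$ sending $t$ to some $t'$ with $v(t'-t)>2$. By the last paragraph all the solutions lie in $E'$, so $L$ embeds in $E'$. This is Fontaine's property $(P_m)$. Since it holds for all $m>2$, the upper jumps of $L/E$ are at most $1$ (\cite[Proposition 1.5]{Fo85}, as sharpened in \cite{Yos}).

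The field of norms is compatible with ramification groups \cite{Win}. It follows that $I^u\cap\Gal(\Qbar_3/\Q_{3,\infty})$ acts trivially for $u>1$. For $1<u\le2$, the groups $I^u$ and $I^2$ have the same image in $\Gal(\Q_{3,\infty}/\Q_3)$. Since $I^2$ acts trivially by the first statement, so does $I^u$. \qed

\begin{lemma}\label{lem:ord}
Suppose that each composition factor of $T/3T$ is $\F_3$ or $\F_3(1)$.
\begin{enumerate}
\item If $V$ is irreducible, then only one of these two factors occurs.
\item If $V$ is crystalline, it has a stable filtration $V=V_0\supseteq V_1\supseteq V_2\supseteq V_3=0$ such that $I$ acts on $V_i/V_{i+1}$ by $\chi^i$.
\end{enumerate}
\end{lemma}

\Proof Suppose that $V$ is irreducible and that $\F_3$ occurs. We show that $V$ or $V(-2)$ is unramified, which proves the first statement.

Kisin \cite{Kis} attaches to $T$ a free $\Z_3[[u]]$-module with a Frobenius matrix $A$ such that $(u-3)^2A^{-1}$ is integral. It determines the restriction of $T$ to $\Q_3(3^{1/3^\infty})$, and $A(0)$ is the matrix of $\varphi$ on $D=D_{\rm st}(V^*)$. By hypothesis we may take $A$ to be triangular modulo $3$. The diagonal entries are then units times $u^a$ with $0\le a\le2$, and the factor $\F_3$ corresponds to even $a$. So $A(0)$ or $9A(0)^{-1}$ has a unit eigenvalue. Replacing $V$ by $V^*(2)$ if necessary, we may assume that the slope zero part $D_0$ of $D$ is non-zero.

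All slopes are non-negative, so the monodromy operator kills $D_0$. Also $t_H(D_0)\ge0=t_N(D_0)$. Thus $D_0$ is an admissible subobject, and $D=D_0$. Hence $V$ is unramified.

Now let $V$ be crystalline. An irreducible subquotient in whose reduction $\F_3$ does not occur has all its weights equal to $1$. Indeed, in the description of tame inertia by Fontaine and Laffaille \cite[3.3, 5.3, 8.4]{FL}, the character $\F_3(1)$ arises only from the weight $1$. So inertia acts on each irreducible subquotient of $V$ by a power of $\chi$, and the slopes of $D$ agree with its Hodge weights. The part of $D$ of slope at most $i$ therefore has $t_H\geq t_N$, and is admissible. These parts give the filtration. \qed

\subsection{Results.}

Put $u_6=\frac53$ and $u_7=u_{10}=1$.

\begin{df}
A finite Galois extension $L/\Q$ is \emph{$N$-admissible} if it is unramified outside $3N$, its ramification index at each $p\ne3$ divides $3$, and $I^u=1$ for $u>u_N$. It is \emph{small} if $[Lk:k]$ is a power of $3$.
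\end{df}

Both properties pass to composita and to Galois subfields. The following theorem is proved in sections~\ref{sec:fields}, \ref{sec:ab} and \ref{sec:nonab}. It is the only place where the GRH is used.

\begin{theorem}\label{thm:fields}
Assume the GRH, and let $N=6$, $7$ or $10$. Every $N$-admissible field is small.
\end{theorem}

Let $T$ be a stable lattice in an object $V$ of $\C_N$. By Theorem~\ref{thm:ram}, the field cut out by $T/3T$ is $N$-admissible. So Theorem~\ref{thm:fields} implies that
\begin{equation}\label{eq:pro3}
\Gal(\Qbar/k)\ \text{acts on $V$ through a pro-$3$ group.}
\end{equation}
In sections~\ref{sec:67}, \ref{sec:inv} and \ref{sec:rep} we deduce Theorem~\ref{thm:gal} from (\ref{eq:pro3}). It will be enough to show that an irreducible $V$ factors through $\Gal(\Q(\zeta_{3^\infty})/\Q)$, because the only characters of this group which are semistable at $3$ are the powers of $\chi$.

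\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.} For the theorem we may assume that $N=6$, $7$ or $10$. For $i\le2$ the dual of $H^i(X_{\Qbar},\Q_3)$ lies in $\C_N$, by \cite{RZ} and \cite{Tsu}. Theorem~\ref{thm:gal} and the Weil conjectures show that $H^1=0$, and that the Galois group acts unipotently on $H^2(X_{\Qbar},\Q_3(1))$. The Hodge--Tate decomposition gives $h^{1,0}=h^{2,0}=0$.

The representation $H^2(X_{\Qbar},\Q_3(1))$ is unramified at $3$, being semistable of weight $0$. At $p\ne3$ all its Frobenius eigenvalues are $1$, so its monodromy operator vanishes. Hence it is unramified everywhere, and so trivial. The Lefschetz $(1,1)$-theorem gives the last assertion.

If $X_0(N)$ has positive genus, then $X_0(N)\times X_0(N)$ has a non-zero $2$-form. It has good reduction outside $N$, and it is semistable by \cite{DR} and \cite{Har}. \qed

\subsection{$N=6$ and $N=7$.}\label{sec:67}

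Let $V\in\C_N$ be irreducible. By Kummer theory, the maximal elementary abelian $3$-extension of $k$ unramified outside $3N$ is
$$k(\zeta_9,\sqrt[3]2,\sqrt[3]3)\qquad\text{or}\qquad k(\zeta_9,\sqrt[3]7,\sqrt[3]3,\zeta_7+\zeta_7^{-1}).$$
The jumps $\frac12,1,\frac32$ are distinct, and $3$ is inert in $\Q(\zeta_7+\zeta_7^{-1})$. So each of these fields has a single prime above $3$. By (\ref{eq:pro3}) and Burnside's basis theorem, $\D_3$ has the same image in $\GL(V)$ as $\Gal(\Qbar/\Q)$. Lemma~\ref{lem:ord} now shows that $\Gal(\Qbar/\Q)$ acts on $V$ or on $V(-1)$ through a pro-$3$ group.

Let $p=2$ if $N=6$, and $p=7$ if $N=7$. The maximal elementary abelian $3$-extension of $\Q$ unramified outside $3N$ is $\Q(\zeta_9+\zeta_9^{-1})$ or $\Q(\zeta_9+\zeta_9^{-1},\zeta_7+\zeta_7^{-1})$. It has a single prime above $p$. So $\D_p$ maps onto our pro-$3$ group, and the image of $\I_p$ is normal. This image is unipotent and $V$ is irreducible, so it is trivial. The maximal pro-$3$ extension of $\Q$ unramified outside $3$ is cyclotomic. This proves Theorem~\ref{thm:gal} for $N=6$ and $7$.

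\medskip
\Rem The same argument works with $13$ in place of $7$. What is missing for $N=13$ is (\ref{eq:pro3}). The bound on the root discriminant is then $9\cdot13^{2/3}=49.7\ldots$, which is beyond Odlyzko's limit.

\section{Admissible Fields.}\label{sec:fields}

\subsection{Discriminants and Ramification.}

For an $N$-admissible field $E$, put
$$d(E)=\int_{-1}^{u_N}\frac{du}{|I^u|}.$$
By \cite[IV, Proposition 4]{Serre}, the exponent of $3$ in the root discriminant of $E$ is $1+u_N-d(E)$. The exponent of any other prime is at most $\frac23$. So a lower bound for $d(E)$ gives an upper bound for $[E:\Q]$. The bounds we need are tabulated in the appendix, and we use them without further comment.

\begin{lemma}\label{lem:jumps}
Consider a finite Galois extension of $\Q_3$ with $I^u=1$ for $u>1$.
\begin{enumerate}
\item $I^1$ is elementary abelian and central in $I$.
\item Let $\overline P$ be the Frattini quotient of $P$, and let $a/t$, in lowest terms, be a jump of the filtration induced on $\overline P$. Then $3\nmid a$, and $t$ divides the order of the image of $I$ in $\Aut(\overline P)$. This image is cyclic of order prime to $3$.
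\end{enumerate}
\end{lemma}

\Proof Let $e=[I:P]$, and let $\theta$ be the fundamental character of $I/P$. We use \cite[IV, \S2]{Serre}. If $I^1\neq1$, it is the last non-trivial group $I_i$ in the lower numbering, and $|I_1|+\dots+|I_i|=|I|$. So it is elementary abelian and central in $P$. The group $I$ acts on $I_j/I_{j+1}$ through $\theta^j$, and $\theta^j(I)$ permutes the non-zero elements freely. Hence $e$ divides $j(|I_j|-|I_{j+1}|)$. Summing over $1\le j\le i$ shows that $e$ divides $|I|-i$. Thus $\theta^i=1$, which proves the first statement.

For the second, apply class field theory to the maximal tame subextension, with unit groups $U^j$. The graded piece of $\overline P$ at $a/t$ is a quotient of $U^j/U^{j+1}$, where $j=ea/t$. Inertia acts on it through $\theta^j$, which has order $t$. If $3\mid j$ then, as $j<3e/2$, every class in $U^j/U^{j+1}$ contains a cube, and the graded piece is trivial. \qed

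\subsection{A Minimal Counterexample.}

Let $K$ be the following field of degree $54$, according as $N=6$, $7$ or $10$:
$$k(\zeta_9,\sqrt[3]2,\sqrt[3]3),\qquad k(\zeta_9,\sqrt[3]7,\zeta_7+\zeta_7^{-1}),\qquad k(\zeta_9,\sqrt[3]2,\sqrt[3]5).$$
It is admissible, and it contains every admissible field which is an abelian $3$-extension of $k$. Indeed, the Galois group of such an extension is generated by inertia groups. The one at $3$ is a quotient of the group $U^1/U^4$ of $\Q_3(\zeta_3)$, which has exponent $3$. So the extension is elementary abelian, and Kummer theory applies.

Suppose that Theorem~\ref{thm:fields} is false. Let $L$ be a counterexample of least degree, and let $G=\Gal(L/\Q)$. A compositum of small fields is small, so $G$ has a unique minimal normal subgroup $M$. Its fixed field $L^M$ is small, and $M$ is not a $3$-group. If $K'$ is any small field containing $L^M$, then $L\cap K'=L^M$, and so
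$$[LK':\Q]=|M|\,[K':\Q].$$
Put $Q=\Gal(kL^M/k)$. This is a $3$-group. If it is abelian, then $L^M\subseteq K$.

If $M$ is non-abelian, it is a power of a simple group and $G\subseteq\Aut(M)$. If $M$ is abelian, it is an $\F_\ell$-vector space with $\ell\ne3$. In that case $L/L^M$ is tame at $3$ and unramified at all other finite primes.

\begin{lemma}\label{lem:Q}
Suppose that $M$ is abelian. Then $Q$ is non-trivial and acts faithfully on $M$, so $|M|\geq4$. Moreover:
\begin{enumerate}
\item If $|M|<16$, then $|Q|=3$.
\item If $|M|<64$, then $Q$ is abelian.
\item If $|M|<19^3=6859$, then $Q$ has nilpotency class at most $3$.
\end{enumerate}
\end{lemma}

\Proof The ray class group of $k$ modulo $\sqrt{-3}$ is trivial, so $Q\ne1$. The centralizer of $M$ in $\Gal(Lk/k)\subseteq G$ is the product of $M$ and a $3$-group. This $3$-group is normal in $G$, and hence trivial. So $Q$ acts faithfully.

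If $|M|<16$, then $9\nmid|\Aut(M)|$. In general, a non-trivial simple $Q$-summand of $M$ is absolutely irreducible of dimension $3^j$ over a field $\F_q$ with $q\equiv1\bmod3$. If $|M|<64$, then $j=0$. If $|M|<19^3$, then either $j=0$, or $j=1$ and $q\not\equiv1\bmod9$. In the last case a Sylow $3$-subgroup of $\GL_3(\F_q)$ is $C_3\wr C_3$, which has class $3$. \qed

\subsection{$N=6$.}

Admissible fields have degree less than $1400$, so $|M|\le25$. Hence $M$ and $Q$ are abelian, and $LK/K$ is tame of degree $|M|$. The groups $I^u$ of $LK$ have orders $27,9,3,1$ on the intervals into which $\frac12,1,\frac32$ divide $(0,\frac53]$. So $d(LK)\ge\frac{11}{27}$ and $54|M|<180$. This contradicts $|M|\geq4$.

\subsection{$N=7$.}

Admissible fields have degree less than $4200$, so $|M|\le77$. The groups $I^u$ of $K$ have order $9$ on $(0,\frac12]$ and order $3$ on $(\frac12,1]$. If $M=A_5$, then $LK$ has degree $3240$ and $d(LK)\ge\frac13\cdot\frac29=\frac2{27}$. This contradicts the bound $2200$. So $M$ is abelian.

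If $L^M\not\subseteq K$, then $162|M|<4200$, so $Q$ is abelian and $L^M\subseteq K$ after all. Now $d(LK)\ge\frac29$, so $54|M|<450$ and $|Q|=3$. The Galois sextic field $kL^M$ lies in one of the two fields of degree $18$
$$J_1=k(\sqrt[3]7,\zeta_7+\zeta_7^{-1}),\qquad J_2=\Q(\zeta_9,\zeta_7+\zeta_7^{-1}).$$
If it lies in $J_1$, then $d(LJ_1)\geq\frac23$ and $18|M|<60$, which is impossible.

Otherwise $I^1$ maps onto $Q$, which has no non-zero fixed points on $M$. By Lemma~\ref{lem:jumps}, $I\cap M=1$. So $LJ_2/J_2$ is unramified, $d(LJ_2)=\frac12$, and $18|M|<100$. Thus $|M|=4$, and $L(\zeta_{63})$ is an unramified extension of $\Q(\zeta_{63})$ of degree $2$ or $4$. But $\Q(\zeta_{63})$ has class number $7$ \cite{Was}. This proves Theorem~\ref{thm:fields} for $N=7$.

\section{$N=10$.}

Put $F=\Q(\sqrt[3]{20})$ and $J=k(\sqrt[3]2,\sqrt[3]5)$, so that $K=J(\zeta_9)$. The class group of $F$ is computed by machine in \cite{Cal}. We need to know the class of the prime above $3$, and we give a direct argument.

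\begin{lemma}\label{lem:F}
The class group of $F$ has order $3$, and it is generated by the prime above $3$.
\end{lemma}

\Proof Let $\vartheta=\sqrt[3]{20}$. The discriminant of $F$ is $-2700$, so the Minkowski bound is less than $15$. The primes $2,3,5$ are totally ramified. Let $\mathfrak p_2,\mathfrak p_3,\mathfrak p_5$ lie above them.

The elements $3-\vartheta$, $1+\vartheta$, $2+\vartheta$, $4-\vartheta$ have norms $7,21,28,44$. They account for the three primes of norm $7$ and the prime of norm $11$. No prime has norm $13$. Also $(\vartheta)=\mathfrak p_2^2\mathfrak p_5$, and $2+\vartheta+\vartheta^2/2$ has norm $18$, so generates $\mathfrak p_2\mathfrak p_3^2$. Hence $\mathfrak p_3$ generates the class group.

If $\mathfrak p_3$ were principal, each of $2,3,5$ would be a unit times a cube in $F$. But they generate a group of order $9$ in $F^*/F^{*3}$, whereas the units generate one of order $3$. \qed

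Let $B$ be the Galois closure over $\Q$ of the Hilbert class field of $F$. It is an unramified elementary abelian $3$-extension of $Fk$. By the lemma, its residue degree at $3$ is $3$.

\subsection{Three Involutions.}\label{sec:inv}

Let $V$ be an irreducible object of $\C_{10}$ satisfying (\ref{eq:pro3}). Let $V_i$ be the filtration at $3$ given by Lemma~\ref{lem:ord}. Let $\Omega$ be the compositum of $JB(\zeta_{3^\infty})$ and the field cut out by $V$. Put
$$\Pi=\Gal(\Omega/\Q),\qquad \Phi=\Gal(\Omega/\Q(\zeta_{3^\infty})).$$
We must show that $\Phi$ acts trivially on $V$.

Choose $c\in\I_3\subseteq\Pi$ of order $2$, so that $\chi(c)=-1$. The primes $2$ and $5$ are inert in $k$. By Sylow's theorem we may therefore choose $\D_2$ and $\D_5$ to contain $c$. Let $\sigma$ and $\tau$ generate $\I_2$ and $\I_5$. Both are inverted by $c$.

\begin{lemma}\label{lem:gen}
The pro-$3$ group $\Phi$ is generated by $\sigma$ and $\tau$.
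\end{lemma}

\Proof We first show that $\sqrt[3]3\notin\Omega$. Adjoin to the completion of $\Q_3^{\rm unr}$ all $3$-power roots of its units. Let $\Psi\subseteq\I_3$ be the image of the absolute Galois group of the resulting field. It fixes $JB(\zeta_{3^\infty})$. Crystalline extensions of $\Q_3$ by $\Q_3(1)$ are given by Kummer classes of units, so $\Psi$ acts trivially on $V_0/V_2$ and on $V_1$. Thus $\Psi$ embeds in $\mathrm{Hom}(V_0/V_1,V_2)$, on which $c$ acts trivially. If $\sqrt[3]3$ were in $\Omega$, then $\Psi$ would move it, and so would have a quotient of order $3$ inverted by $c$. This proves the claim.

By Kummer theory, the Frattini quotient of $\Gal(\Omega/k)$ is therefore $\Gal(K/k)$. So the quotient of $\Gal(\Omega/k)$ by the normal closure of $\sigma$ and $\tau$ is procyclic, and this normal closure is $\Phi$. Each of $2$ and $5$ generates $\Z_3^*$ topologically, so $\Pi=\Phi\D_2=\Phi\D_5$. Hence every conjugate of $\I_2$ or $\I_5$ is a conjugate by an element of $\Phi$. Now apply Burnside's basis theorem. \qed

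Choose $x'\in\I_3\cap\Phi$ which moves $\sqrt[3]2$, and put $x=x'cx'^{-1}c$. Then $x\in\I_3\cap\Phi$ is inverted by $c$ and moves $\sqrt[3]2$. It also moves $\sqrt[3]5$, because $10$ is a cube in $\Q_3$.

\begin{lemma}\label{lem:tri}
There are $s,t\in\Phi$, inverted by $c$ and conjugate in $\Phi$ to generators of $\I_2$ and $\I_5$, such that $x=sts$.
\end{lemma}

\Proof Let $\Phi_n$ be the lower central series. Then $c$ acts on $\Phi_n/\Phi_{n+1}$ by $(-1)^n$. We have $x\equiv\sigma^a\tau^b\bmod\Phi_2$ with $a,b\in\Z_3^*$, and we start with $s=\sigma^{a/2}$ and $t=\tau^b$.

Suppose that $x=sts\,y$ with $y\in\Phi_n$ and $n\geq2$. Since $c$ inverts $x$ and $sts$, it inverts $y$ modulo $\Phi_{n+1}$. If $n$ is even, this means that $y\in\Phi_{n+1}$. If $n$ is odd, write $y\equiv[g,s]^2[h,t]\bmod\Phi_{n+1}$ with $g,h\in\Phi_{n-1}$. As $c$ acts trivially on $\Phi_{n-1}/\Phi_n$ and has order prime to $3$, we may take $g$ and $h$ to commute with $c$. Replacing $s$ and $t$ by $gsg^{-1}$ and $hth^{-1}$ gives $x\equiv sts\bmod\Phi_{n+1}$. The process converges. \qed

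The normal subgroup $\Sigma=\Phi\langle c\rangle$ of $\Pi$ is thus generated by the involutions
$$r_1=c,\qquad r_2=xc,\qquad r_3=s^2c.$$
Their products $r_2r_1=x$, $r_3r_1=s^2$ and $r_2r_3=sts^{-1}$ lie in inertia groups at $3$, $2$ and $5$.

We need one more element. Since $3$ is totally ramified in $\Q(\zeta_{3^\infty})$, the group $\D_3\cap\Phi$ maps onto the Galois group of the residue field of $B$ at $3$. The latter group has order $3$, and $c$ acts trivially on it. So there is an element
\begin{equation}\label{eq:g}
g\in\D_3\cap\Phi\quad\text{which commutes with $c$ and acts non-trivially on $B$.}
\end{equation}

\subsection{Representations of $\Sigma$.}\label{sec:rep}

By Clifford's theorem, $V\otimes\Qbar_3$ is a semisimple $\Sigma$-module. The generators of $\Phi$ act unipotently, so it suffices to show that every irreducible summand $U$ has dimension one. Suppose that $\dim U>1$.

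The filtration $V_i$ induces a filtration $U_i$, which is stable under $c$, $x$ and $g$. On $U_i/U_{i+1}$ the element $x$ acts trivially and $c$ acts by $(-1)^i$. Let $e_i=(1-r_i)/2$, acting on $U$.

\begin{lemma}\label{lem:idem}
For all $i$ and $j$ one has $e_ie_je_i=e_i$.
\end{lemma}

\Proof Since $(r_ir_j-1)^3=0$, we have $(e_i-e_j)^3=0$. The operator $(e_i-e_j)^2$ commutes with $e_i$ and $e_j$. Hence
$$A_{ij}=e_i-e_ie_je_i=(e_i-e_j)^2e_i$$
is symmetric in $i$ and $j$ and has square zero. It is unchanged by multiplication on either side by $e_i$ or $e_j$. Now $e_1U\subseteq U_1$ and $(e_1-e_2)U_i\subseteq U_{i+1}$, so $A_{12}=0$.

Suppose that $A=A_{13}\neq0$. Take $v\ne0$ in its image, and put $v'=A_{23}v$. Then
$$e_1v=e_3v=v,\qquad e_1e_2v=v,\qquad e_3e_2v=v-v'.$$
These formulas and $A^2=0$ show that $A$ kills $v$, $e_2v$, $v'$ and $e_1v'$. It follows that
$$e_2v'=e_3v'=v',\qquad e_2e_1v'=v',\qquad e_3e_1v'=v'-Av'=v'.$$
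So these four vectors span a non-zero submodule killed by $A$. This is a contradiction, since $U$ is irreducible. By symmetry $A_{23}=0$ also. \qed

In particular $e_1\ne0$, as otherwise $\Sigma$ would act trivially. Let $v_1\in e_1U$ be an eigenvector of $e_1e_2e_3e_1$, with eigenvalue $z$. The $e_i$ agree modulo the Jacobson radical of the $\Z_3$-algebra generated by $\Sigma$, so $|z-1|<1$. Put $v_2=e_2v_1$ and $v_3=e_3v_1$. Lemma~\ref{lem:idem} gives $e_2v_3=e_2e_1e_2e_3v_1=zv_2$ and $v_3=e_3e_2v_3=ze_3v_2$. Thus
\begin{equation}\label{eq:cartan}
e_iv_j=a_{ij}v_i,\qquad (a_{ij})=\begin{pmatrix}1&1&1\\1&1&z\\1&z^{-1}&1\end{pmatrix},
\end{equation}
and the $v_i$ span $U$.

If $z=1$, the vectors $v_i-v_j$ are fixed by $\Sigma$. They are then zero, and $\dim U=1$. So $z\neq1$. The matrix in (\ref{eq:cartan}) has determinant $(z-1)^2/z$, so the $v_i$ form a basis.

Put $w=v_1-v_2$. Then $(e_1-e_2)^2v_3=(1-z)w\ne0$. Hence each $U_i/U_{i+1}$ has dimension one, and $w$ spans $U_2$. In particular $g$ preserves the line through $w$. The next lemma gives a contradiction.

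\begin{lemma}
The coefficient of $v_3$ in $gw$ is $(z-1)^2$ times a unit.
\end{lemma}

\Proof Regard $z$ as a variable, and put $\epsilon=z-1$ and $\Lambda=\Z_3[[\epsilon]]$. Let $\widetilde\Phi$ be the free pro-$3$ group on two generators $r_2r_1$ and $r_3r_1$. Let $\widetilde\Sigma$ be its semidirect product with an involution $r_1$ which inverts both. The formulas (\ref{eq:cartan}) define a continuous action of $\widetilde\Sigma$ on $Y=\bigoplus\Lambda v_i$, which specializes to $U$.

Lift $g$ to an element $\tilde g\in\widetilde\Phi$ commuting with $r_1$. Let $\eta\in\Lambda$ be the coefficient of $v_3$ in $\tilde gw$. We show that $\eta\in\epsilon^2\Lambda^*$.

We have $e_1w=e_2w=0$ and $e_3w\in\epsilon Y$, so $Y'=\Lambda w+\epsilon Y$ is a submodule. By (\ref{eq:cartan}), $e_1=e_2$ on $Y'/\epsilon Y'$. So $\widetilde\Phi$ acts on this quotient through a procyclic pro-$3$ group inverted by $r_1$, and $\tilde g$ acts trivially. Thus $\tilde gw-w\in\epsilon\Lambda w+\epsilon^2Y$, and $\eta\in\epsilon^2\Lambda$.

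It remains to compute $\eta$ modulo $3$. The quotient of $\widetilde\Sigma$ by the relations $(r_ir_j)^3=1$ is the completed affine Weyl group
$$\mathcal W=\{(a_1,a_2,a_3)\in\Z_3^3: a_1+a_2+a_3=0\}\rtimes S_3,$$
in which $r_1=(12)$ and $r_2=(23)$. Since $\tilde g$ commutes with $r_1$, its image is $m(1,1,-2)$ for some $m\in\Z_3$.

The map $\widetilde\Sigma\to\Gal(B/\Q)$ factors through $\mathcal W$, because $B/Fk$ is unramified. The image of $(1,1,-2)$ has $3$-power order and commutes with $c$. So it lies in $\Gal(B/Fk)$, which has exponent $3$. By (\ref{eq:g}), $m$ is a unit.

Define a basis $b_1,b_2,b_3$ of $Y\otimes_\Lambda\F_3((\epsilon))$ by
$$v_1=b_1-b_2,\qquad v_2=b_2-b_3,\qquad v_3=zb_3-b_1.$$
By (\ref{eq:cartan}), $r_1$ and $r_2$ permute the $b_i$ as $(12)$ and $(23)$, while $r_3$ fixes $b_2$ and exchanges $b_1$ with $zb_3$. So $\widetilde\Sigma$ acts through $\mathcal W$, and $\tilde g$ acts by $\mathrm{diag}(z^m,z^m,z^{-2m})$, after changing the sign of $m$ if necessary. Now $w=b_1+b_2+b_3$, and the coefficient of $v_3$ in $\sum y_ib_i$ is $\sum y_i/\epsilon$. Hence
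$$\eta\equiv\frac{2z^m+z^{-2m}}{\epsilon}\equiv z^{-2m}\,\frac{(1-z^m)^3}{\epsilon}\pmod 3.$$
As $m$ is a unit, $\eta/\epsilon^2$ is a unit of $\Lambda$. \qed

This deduces Theorem~\ref{thm:gal} for $N=10$ from Theorem~\ref{thm:fields}, to which we now return.

\subsection{$M$ Abelian.}\label{sec:ab}

We keep the notation $L$, $G$, $M$, $Q$ of section~\ref{sec:fields}. The extension $JB/J$ is unramified and elementary abelian. It is non-trivial, since $\Gal(J/F)\cong S_3$ has no quotient of order $3$. The simple $\F_3[\Gal(J/\Q)]$-modules have dimension one. So $J$ has an unramified cubic extension $H$ which is Galois over $\Q$; this is the field called $H$ in \cite{Cal}. Put $H_9=H(\zeta_9)$. These two fields are admissible and small, with the following invariants.
$$\begin{array}{c|c|c|c|c}
 &\text{degree}&|I|&|I^u|,\ 0<u\le\frac12&|I^u|,\ \frac12<u\le1\\ \hline
H&54&6&3&1\\
H_9&162&18&9&3
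\end{array}$$
Thus if $E\supseteq H_9$ is admissible, and the wild inertia group of $E/H_9$ has order $W$, then
\begin{equation}\label{eq:H9}
d(E)\geq \frac2{9W}.
\end{equation}

Suppose now that $M$ is abelian.

\begin{lemma}
The group $Q$ is abelian.
\end{lemma}

\Proof Let $K'=H_9L^M$, of degree $162\cdot3^j$. By (\ref{eq:H9}), $d(LK')\ge2/3^{j+2}$. For $j=0,1,2,3$ and $j\ge4$ we find that $|M|$ is less than $25$, $400$, $2500$, $5300$ and $4000$ respectively. By Lemma~\ref{lem:Q} we may assume that $j\geq1$, and the group $\Delta=\Gal(K'/k)$ has class at most $3$. Let $\Delta_n$ be its lower central series.

The group $\Delta/\Delta_2=\Gal(K/k)$ has a basis $\sigma,\tau,\gamma$, where $\sigma$ and $\tau$ generate inertia at $2$ and $5$, and $\gamma$ generates $\Gal(K/J)$. The decomposition groups at $2$ and $5$ in $\Delta$ are abelian, since $4\equiv25\equiv1\bmod3$. Their images in $\Delta/\Delta_2$ are $\langle\sigma,\gamma\rangle$ and $\langle\tau,\gamma\rangle$. So $[\sigma,\gamma]$ and $[\tau,\gamma]$ lie in $\Delta_3$, and $|\Delta/\Delta_3|\le81$. As $\Gal(H_9/k)$ has order $81$ and class at most $2$, we get $\Delta_3=\Gal(K'/H_9)$.

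By the Hall--Witt identity, $[[\sigma,\tau],\gamma]=1$. So the central subgroup $\Delta_3$ is generated by $[[\sigma,\tau],\sigma]$ and $[[\sigma,\tau],\tau]$. An involution in $I$ inverts $\sigma$ and $\tau$ modulo $\Delta_2$, and so inverts $\Delta_3$. By Lemma~\ref{lem:jumps}, $I^1\cap\Delta_3=1$. Thus $|I^1|=3$.

The subgroup $I^1(P\cap\Delta_3)$ is central of index $3$ in $P$, so $P$ is abelian. By the Hasse--Arf theorem over $\Q_3(\zeta_3)$, its jumps lie in $\frac12\Z$. Hence $|I^u|=3$ on $(\frac12,1]$, and $d(LK')\ge\frac16$. So $486|M|<12500$, and Lemma~\ref{lem:Q} applies. \qed

Thus $L^M\subseteq K$. If $L^M\subseteq J$, then $d(LH)\ge\frac23$ and $54|M|<200$. This is impossible.

Otherwise the image of $I^1$ in $Q$ is non-trivial. It is normal in $\Gal(kL^M/\Q)$, being the image of $\Gal(K/J)$. So it has no non-zero fixed points on $M$, and $I\cap M=1$ by Lemma~\ref{lem:jumps}. Then $d(LH_9)=\frac5{18}$, so $162|M|<2400$ and $|Q|=3$. The only Galois sextic field in $K$ which is not in $J$ is $\Q(\zeta_9)$. So $Lk$ is a non-trivial unramified abelian extension of $\Q(\zeta_9)$. This field has class number one, which is a contradiction.

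\subsection{$M$ Non-Abelian.}\label{sec:nonab}

Since $162|M|<5.2\cdot10^7$, we have $|M|<330000$. So $M$ is one of
$$L_2(q)\ (q\le83),\ A_7,\ A_8,\ A_9,\ L_3(3),\ L_3(4),\ U_3(3),\ U_3(4),\ U_3(5),\ U_4(2),$$
$$Sz(8),\ M_{11},\ M_{12},\ J_1,\ A_5^2,\ A_5^3,\ L_2(7)^2,\ A_6^2,\ L_2(8)^2.$$
In each case $3^5\nmid|M|$, and $\Out(M)$ has abelian Sylow $3$-subgroups. So $L^M\subseteq K$, and (\ref{eq:H9}) gives $d(LH_9)\geq\frac2{729}$. It follows that
$$|M|<223000.$$
From now on $I$, $P$ and $I^u$ are subgroups of $G$.

We shall also use the prime $2$. In any admissible field, a Frobenius element at $2$ inverts the inertia group. Its order is therefore the residue degree $f_2$. We have $f_2(J)=2$ and $f_2(H_9)=6$. If $|M|\geq360$, then estimate (A) of the appendix, applied to $Lk$, shows that $L$ is ramified at $2$.

\begin{lemma}\label{lem:pgl}
If $M=L_2(q)$ with $q=9$ or $27$, then $G\not\subseteq\PGL_2(q)$.
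\end{lemma}

\Proof An element of $\PGL_2(q)$ which inverts an element of order $3$ is an involution. So we would have $f_2(LJ)=2$ and $[LJ:\Q]\geq18\cdot360$. This contradicts estimate (B). \qed

\begin{lemma}
One has $L^M\subseteq J$.
\end{lemma}

\Proof Otherwise $I^1\not\subseteq M$, and $3$ divides $|\Out(M)|$. So $M$ is one of
$$Sz(8),\ U_3(5),\ A_5^3,\ L_2(8),\ L_2(27),\ L_3(4).$$
Apply (\ref{eq:H9}) to $LH_9$, for which $W\le|P\cap M|$. If $W\le3$, $9$ or $27$, then $|M|$ is less than $1150$, $22000$ or $142000$ respectively. This excludes the first three groups, whose Sylow $3$-subgroups have orders $1$, $9$ and $27$.

For the last three, let $S$ be a Sylow $3$-subgroup of $\Aut(M)$ containing $P$. Then $S\cap M$ is abelian of index $3$ in $S$, and the elements of $S$ outside $M$ centralize only a subgroup of order $3$ in it. By Lemma~\ref{lem:jumps}, $|P\cap M|\le3$. This leaves only $G=\Aut(L_2(8))$, with $d(LH_9)\ge\frac2{27}$. The elements of even order in this group have order $2$ or $6$, so $f_2(LH_9)=6$. Since $[LH_9:\Q]=81648$, this contradicts estimate (C). \qed

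Let $E=LH$, which has degree $54|M|$. Let $W\le|P\cap M|$ be the order of the wild inertia group of $E/H$. Let $e$ be the tame ramification index of $E/\Q$ at $3$. For $u>\frac12$ the ramification groups of $E$ fix $H$, so $|I^u|\le W$. Therefore
\begin{equation}\label{eq:H}
d(E)\ \geq\ \frac1{3We}+\frac1{6W}+\int_{1/2}^1\frac{du}{|I^u|}\ \geq\ \frac2{3W}.
\end{equation}
The weaker inequality leaves the following possibilities.
$$\begin{array}{c|c|l}
W&|M|<&M\\ \hline
\le3&73&A_5\\
9&3430&A_6,\ A_7,\ L_2(8),\ L_2(17),\ L_2(19)\\
27&65000&L_2(27),\ L_3(3),\ U_3(3),\ U_4(2)\\
81&223000&U_4(2),\ A_9,\ A_6^2
\end{array}$$
For none of these does $\Out(M)$ contain $S_3$. Hence $L^M\subseteq k$. So $P\subseteq M$, and $I$ maps onto $G/M$, which has order at most $2$. We treat the groups in turn, using Lemma~\ref{lem:jumps} and (\ref{eq:H}).

\medskip
\noindent{\it The group $A_5$.} If $P=1$, then $d(E)\ge\frac23$. If $P\neq1$, its normalizer in $S_5$ is $S_3\times C_2$, so $e=2$ and $d(E)\ge\frac5{18}$. In both cases $[E:\Q]<2400$, whereas $[E:\Q]=3240$.

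\medskip
In the remaining cases $[E:\Q]\geq 19440$, so $d(E)<\frac16$. Consequently
\begin{equation}\label{eq:nine}
|I^u|\ge9\quad\text{for some }u>\tfrac12.
\end{equation}

\noindent{\it The groups $L_2(8)$, $L_2(17)$, $L_2(19)$.} By (\ref{eq:nine}), $P$ is cyclic of order $9$. The jump on $\overline P$ is $\frac12$ or $1$. The first contradicts (\ref{eq:nine}). The second would make $P=I^1$ elementary abelian.

\medskip
\noindent{\it The group $L_2(27)$.} Here $G\subseteq\PGL_2(27)$, contrary to Lemma~\ref{lem:pgl}.

\medskip
\noindent{\it The groups $A_6$ and $A_7$.} Here $P\cong C_3^2$ is its own centralizer in $G$. By Lemma~\ref{lem:pgl}, $G$ is one of $S_6$, $M_{10}$, $A_7$, $S_7$. For each of these, $N_G(P)/P$ has exponent $4$. So the jumps lie in $\{\frac14,\frac12,1\}$, and (\ref{eq:nine}) gives $P=I^1$. Hence $I=P$ and $G=M$, so $G=A_7$. Now $e=2$ and $d(E)\ge\frac5{54}$. This gives $[E:\Q]<120000$, whereas $[E:\Q]=136080$.

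\medskip
\noindent{\it The groups $L_3(3)$, $U_3(3)$, $U_4(2)$, $A_9$.} The Sylow $3$-subgroups of the first two are non-abelian of order $27$. Those of the last two are $C_3\wr C_3$. Since $W\ge27$, there are three cases.

Suppose that $P$ is non-abelian of order $27$. Its centre is its Frattini subgroup and contains $I^1$. So the jumps on $\overline P$ are less than $1$. Their denominators divide $8$, since $\Aut(\overline P)=\GL_2(\F_3)$. Thus $|I^u|\le3$ for $u>\frac78$, and
$$d(E)\geq\frac1{162}+\frac38\cdot\frac1{27}+\frac18\cdot\frac13=\frac5{81}.$$
This gives $[E:\Q]<300000$, whereas $[E:\Q]\geq54\cdot5616=303264$.

Suppose that $P=C_3\wr C_3$. Its centre again lies in its Frattini subgroup, which has order $9$. The unique abelian subgroup of index $3$ gives an $I$-stable line in $\overline P$. So $I$ acts on $\overline P$ with order at most $2$, and the only jump on $\overline P$ is $\frac12$. Thus $|I^u|\le9$ for $u>\frac12$, and $d(E)\ge\frac1{18}$. This gives $[E:\Q]<440000$, whereas $[E:\Q]\geq54\cdot25920$.

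Suppose finally that $P$ is abelian. Then $M=U_4(2)$ and $P\cong C_3^3$. The normalizer of $P$ in $\Aut(M)=W(E_6)$ is $S_3\wr S_3$, and its quotient $S_4\times C_2$ acts faithfully on $P$. So the jumps lie in $\{\frac14,\frac12,1\}$. If $P\ne I^1$, then $d(E)\ge\frac1{18}$, and we conclude as before. Otherwise $I=P$ and $G=M$, so $e=2$ and $d(E)\geq\frac5{162}$.

In this situation every inertia group of $L$ at a finite prime has odd order. We enlarge $L$ by a standard lifting argument (compare \cite[\S2.1]{Topics}). Consider the non-split double cover $\mathrm{Sp}_4(3)\to G$. At each finite prime the local Galois group lifts to $\mathrm{Sp}_4(3)$ with inertia of odd order: lift inertia in the unique such way, and Frobenius arbitrarily. The obstruction in $\mathrm{Br}(\Q)[2]$ to a global lift thus vanishes at all finite places, and so vanishes. A global lift differs from the local ones by quadratic characters. After a twist by a quadratic Dirichlet character, it agrees with them on all inertia groups.

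So $E$ has an unramified quadratic extension which is Galois over $\Q$. This extension is admissible of degree $2799360$, and has $d\geq\frac5{162}$. That contradicts the bound $2.3\cdot10^6$.

\medskip
\noindent{\it The group $A_6^2$.} Here $P\cong C_3^4$. As $M$ is a minimal normal subgroup, some element of $I$ exchanges the two factors. Hence $|I^1|\le9$. The image of $I$ in $\GL_2(\F_3)\wr C_2$ has order dividing $16$, and $\frac{15}{16}$ is not a jump since $3\mid15$. So $|I^u|\le9$ for $u>\frac78$, and
$$d(E)\geq\frac1{486}+\frac38\cdot\frac1{81}+\frac18\cdot\frac19=\frac5{243}.$$
This gives $[E:\Q]<5.2\cdot10^6$, whereas $[E:\Q]=6998400$.

\medskip
This completes the proof of Theorem~\ref{thm:fields}, and with it the proof of Theorem~\ref{thm:gal}.

\section{Appendix.}

\subsection{The Explicit Formula.}

Fix $b>0$ and put $a=\pi/b$. We use Odlyzko's test function. It is even, vanishes outside $[-b,b]$, and is given on $[0,b]$ by
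$$\phi(x)=\Big(1-\frac xb\Big)\cos ax+\frac1\pi\sin ax.$$
Both $\phi$ and its Fourier transform are non-negative. Let $E$ have degree $n$ and root discriminant $\delta_E$, and let $\gamma_0$ be Euler's constant. Under the GRH, Weil's explicit formula \cite[\S2]{Odl} gives
$$\log\delta_E\ \geq\ \log(8\pi e^{\gamma_0})-\alpha(b)-\frac{\beta(b)}n+\frac2n\sum_{\mathfrak p}\frac{\log N\mathfrak p}{\sqrt{N\mathfrak p}}\,\phi(\log N\mathfrak p),$$
where
$$\alpha(b)=\int_0^\infty\frac{1-\phi(x)}{2\sinh(x/2)}\,dx=\sum_{s=\frac12,\frac32,\ldots}\left(\frac{a^2}{s(s^2+a^2)}-\frac{2a^2(1+e^{-sb})}{b(s^2+a^2)^2}\right),$$
$$\beta(b)=4\int_0^\infty\phi(x)\cosh(x/2)\,dx=\frac{16a^2\cosh^2(b/4)}{b(a^2+\frac14)^2}.$$
To bound $\alpha$, drop $e^{-sb}$, keep the first two terms, and bound the rest by $a^2\sum_{s\ge5/2}s^{-3}<0.11811\,a^2$. One finds:
$$\begin{array}{c|cccccc}
b&8&12&16&24&29&34\\ \hline
\alpha(b)<&0.582&0.3435&0.2243&0.1151&0.0826&0.0620\\
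\beta(b)<&26.8&91.3&346&6520&46900&363000
\end{array}$$

\subsection{Degree Bounds.}

If $E$ is $N$-admissible, then $3^{d(E)}\delta_E$ is at most $3^{8/3}2^{2/3}$, $9\cdot7^{2/3}$ or $9\cdot10^{2/3}$, according as $N=6$, $7$ or $10$. Omitting the sum over primes, we obtain
\begin{equation}\label{eq:odl}
\kappa_N+d(E)\log3-\alpha(b)\ \le\ \frac{\beta(b)}n,
\end{equation}
where $\kappa_6=0.4096$, $\kappa_7=0.3068$ and $\kappa_{10}=0.0691$. This gives the following table.
$$\begin{array}{|c|c|c|c||c|c|c|c||c|c|c|c|}\hline
N&d\ge&b&n<&N&d\ge&b&n<&N&d\ge&b&n<\\ \hline
6&0&12&1400&10&0&34&5.2\cdot10^7&10&5/81&24&300000\\
6&11/27&12&180&10&2/729&34&3.6\cdot10^7&10&2/27&24&185000\\
7&0&16&4200&10&2/243&34&2.3\cdot10^7&10&5/54&24&120000\\
7&2/27&16&2200&10&5/243&29&5.2\cdot10^6&10&1/6&16&12500\\
7&2/9&12&450&10&2/81&29&3.5\cdot10^6&10&2/9&16&3900\\
7&1/2&8&100&10&5/162&29&2.3\cdot10^6&10&5/18&16&2400\\
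7&2/3&8&60&10&1/18&24&440000&10&2/3&12&200\\ \hline
\end{array}$$

Now let $N=10$. If $E$ is unramified at $2$, we may add $\frac23\log2$ to the left side of (\ref{eq:odl}). In any case, the primes above $2$ allow us to add
$$\tfrac23\log2\cdot2^{-f_2/2}\,\phi(f_2\log2).$$
This exceeds $0.22$ for $(f_2,b)=(2,16)$, and $0.05$ for $(f_2,b)=(6,24)$. Hence:
\begin{enumerate}
\item[(A)] If $E$ is unramified at $2$, then $n<500$ (take $b=12$).
\item[(B)] If $f_2(E)=2$, then $n<5400$.
\item[(C)] If $f_2(E)=6$ and $d(E)\geq\frac2{27}$, then $n<77000$.
\end{enumerate}

\end{document}
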